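\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\SL{\mathrm{SL}}
\def\Go{G_{\mathrm{old}}}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\Large\bf Global existence for integral viscoelastic fluids with large data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the Navier--Stokes equations coupled with a nonlinear constitutive law of integral type in a bounded domain. For strain measures that are locally Lipschitz and grow at most logarithmically, we prove that global weak solutions exist in every dimension and for data of any size. This covers the Wagner, PSM and Doi--Edwards (Currie) laws in three dimensions, and allows non-integrable memories. The solutions coincide with strong solutions as long as these exist. In smooth planar domains with the no-slip condition, we prove global regularity and uniqueness for damped laws.
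\end{abstract}

\section{Introduction}

This paper is about solvability for all times, without smallness conditions, of viscoelastic flows whose elastic stress is
\begin{equation}\label{law}
\tau(t,x)=\int_0^{\infty}m(s)\,\S\big(G(s,t,x)\big)\dd s .
\end{equation}
Here $m$ is the memory, $\S$ is the strain measure, and $G(s,t,x)$ is the deformation gradient, between the times $t-s$ and $t$, of the particle located at $x$ at time $t$.

The early theory of such laws deals with short times or small data \cite{Kim,RHN}. In the presence of a solvent viscosity, Chupin \cite{C1} proved local existence and uniqueness of strong solutions in bounded domains, for $m$ integrable and $\S$ of class $\mathcal C^1$. He also reached any prescribed time when the data and the retardation parameter are small, and he singled out weak solutions as a difficult question. The closest large-data result known to us is his later paper \cite{C2}. It gives global strong solutions on the \emph{two-dimensional torus} when $\S$ and $|G|\,|\S'(G)|$ are bounded. See also \cite{C3} for the Doi--Edwards model, \cite{CM} for a related kinetic model in the plane, and \cite{Re} for shear flows.

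In three dimensions, global weak solutions are known for several differential and kinetic models. These include the corotational Oldroyd model \cite{LM1}, the Doi and FENE models \cite{LM2,M2}, and the FENE-P, Giesekus and Phan-Thien--Tanner models \cite{M1,BLM,BLW}. They are also known for memory laws that are linear in the rate of strain along trajectories \cite{ZO}. We know of no such result for the nonlinear laws \eqref{law} used in rheology.

We prove three results.
\begin{itemize}
\item Global weak solutions exist for large data, in any bounded open subset of $\R^d$, $d\ge2$. We need no growth condition on $\S'$, no free energy, and no monotonicity or integrability of $m$ near $0$.
\item These solutions extend the local strong solutions of \cite{C1}.
\item In dimension two, under the conditions on $\S$ of \cite{C2}, strong solutions are global in smooth bounded domains with the no-slip condition.
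\end{itemize}

Two difficulties have to be overcome.

$\bullet$ For a velocity of finite energy, only $\log|G|$ is controlled, and $G\,\nabla u$ is not stable under weak convergence. As in the works of Lions and Masmoudi \cite{LM1,LM2,M1,M2}, we bound the oscillations of $\nabla u$ pointwise by those of $\tau$ and show that they cannot appear. We do not, however, write a transport equation for a defect measure. Instead we regard the stress of one particle as a functional of the history of its velocity gradient. This functional satisfies a Lipschitz inequality whose constant depends on \emph{only one} of the two histories compared (Lemma~\ref{particle}). Choosing that history to be the limit gives a linear Volterra inequality on almost every trajectory. Lagrangian variables are used for related purposes in \cite{FD,DGS,ZO}.

$\bullet$ The regularity proof of \cite{C2} rests on the heat kernel of the torus. In the presence of a wall, we subtract from $u$ the stationary Stokes flow driven by $\tau$. This device comes from the theory of compressible fluids \cite{Hoff,SWZ}.

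\medskip\noindent{\bf Organization of the paper --} Section~\ref{model} describes the model and Section~\ref{results} states the three theorems. They are proved in Sections~\ref{exist}, \ref{unique} and~\ref{plane}. Section~\ref{concl} lists what remains open, and the Appendix contains a Gronwall lemma.

\section{Governing equations}\label{model}

\subsection{The system}

We write $(\nabla u)_{ij}=\partial_iu_j$ and $(\dv\tau)_j=\sum_i\partial_i\tau_{ij}$. The identity matrix is $\delta$, and $|\cdot|$ is the Frobenius norm. For a viscosity $\nu>0$, the problem is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi-\nu\Delta u=\dv\tau+f,\qquad \dv u=0,\\
&\tau=\int_0^\infty m(s)\,\S(G(s,\cdot,\cdot))\dd s,\\
&\partial_tG+\partial_sG+u\cdot\nabla G=G\,\nabla u,\\
&u|_{t=0}=u_0,\quad u|_{\partial\Omega}=0,\quad G|_{t=0}=\Go,\quad G|_{s=0}=\delta .
\end{aligned}\right.
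\end{equation}
The system of \cite{C1} contains a Reynolds number $\mathrm{Re}>0$, a Weissenberg number $\mathrm{We}>0$ and a retardation parameter $\omega\in[0,1)$. Dividing its momentum equation by $\mathrm{Re}$ and rescaling the age gives \eqref{sys}, with $\nu=(1-\omega)/\mathrm{Re}$ and with memory $\omega\,\mathrm{Re}^{-1}\mathrm{We}^{-2}m(s/\mathrm{We})$. Our results therefore hold for all values of these three numbers.

Because the fluid is incompressible, $G$ takes its values in $\SL_d=\{\det G=1\}$, where $|G|\ge\sqrt d$. A constant stress exerts no force, so we normalize $\S(\delta)=0$.

\subsection{Examples of integral models}\label{examples}

Let $d=3$, $B=G^{T}G$, $I_1=\operatorname{Tr}B$, $I_2=\operatorname{Tr}B^{-1}$, and $I=\beta I_1+(1-\beta)I_2\ge3$ with $\beta\in[0,1]$. Let $\alpha>0$. Up to the normalization above, the usual damped strain measures are the following (see \cite[Section 2.4]{C1}):
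\[
\frac{\alpha B}{\alpha+I-3}\quad(\text{PSM, }\beta>0),\qquad
e^{-\alpha\sqrt{I-3}}\,B\quad(\text{Wagner}),
\]
\[
\frac{4}{3(J-1)}\Big(B-\frac{B^{-1}}{\sqrt{I_2+3.25}}\Big),\quad J=I_1+2\sqrt{I_2+3.25}\qquad(\text{Doi--Edwards, Currie's form}).
\]
They are bounded on $\SL_3$, since $|B|\le I_1\le I_2^2$ and $|B^{-1}|\le I_2$. They are also locally Lipschitz. For Wagner's law this holds because the square root of a smooth nonnegative function is locally Lipschitz. The Hencky measure $\log B$ is smooth and grows logarithmically.

Common memories are sums of exponentials, the Doi--Edwards memory, which is unbounded but integrable, and the power laws $s^{-1-\gamma}$ with $0<\gamma<1$. The last ones are not integrable and fall outside the hypotheses of \cite{C1,C2}.

\section{Main results}\label{results}

\subsection{Mathematical framework}

Let $\Omega\subset\R^d$, $d\ge2$, be bounded and open, and let $Q_T=(0,T)\times\Omega$. We denote by $\mathcal V$ the divergence-free fields in $\mathcal C_c^\infty(\Omega)$, and by $H$ and $V$ its closures in $L^2$ and $H_0^1$. Velocities are extended by zero outside $\Omega$. The norm of $L^k(\Omega)$ is $\|\cdot\|_k$. For functions of time, $(g*y)(t)=\int_0^tg(t-t')y(t')\dd t'$. For a matrix $G$ we put
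\[
\rho(G)=\log(1+|G-\delta|).
\]

\noindent{\bf Assumptions --} The following are in force throughout.
\begin{itemize}
\item[(A1)] $m$ is measurable and $\int_0^\infty\min(1,s)|m(s)|\dd s<\infty$. Equivalently, $g(t)=\int_t^\infty|m(s)|\dd s$ belongs to $L^1(0,T)$ for all $T$.
\item[(A2)] $\S:\SL_d\to\R^{d\times d}$ is locally Lipschitz, $\S(\delta)=0$, and $|\S(G)|\le C(1+\log|G|)$.
\item[(A3)] $\Go:\R^+\times\Omega\to\SL_d$ is measurable, $M(x)=\esssup_s|\Go(s,x)|$ is finite for a.e.\ $x$, and for all $T$
\[
\kappa(t,x)=\int_t^\infty|m(s)|\,\rho\big(\Go(s-t,x)\big)\dd s\quad\text{belongs to }L^2(Q_T).
\]
\end{itemize}
All the examples of Section~\ref{examples} satisfy (A1) and (A2). Assumption (A3) holds for a fluid previously at rest. If $m$ is integrable, it holds whenever $\log M\in L^2(\Omega)$.

\medskip\noindent{\bf The stress of a velocity of finite energy --} Let $u\in L^2(0,T;V)$. By the DiPerna--Lions theorem \cite{DL}, there is an essentially unique flow $X$ with two properties:
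\begin{itemize}
\item $X(t,a)=a+\int_0^tu(t',X(t',a))\dd t'$ for a.e.\ $a$;
\item each $X(t,\cdot)$ is a measure-preserving bijection, up to null sets.
\end{itemize}
The flow preserves $\Omega$, because $\mathbf 1_\Omega$ is a stationary solution of the transport equation. Hence
\[
(U\psi)(t,a)=\psi(t,X(t,a))
\]
defines an isometry of each $L^k(Q_T)$ onto itself.

For a trace-free matrix function $A\in L^1(0,T)$, let $R_A(t',t)\in\SL_d$ solve $\partial_tR_A=R_A\,A(t)$ with $R_A(t',t')=\delta$. For a particle $a\in\Omega$, set
\begin{equation}\label{GA}
G_A(s,t)=\begin{cases}R_A(t-s,t)&\text{if }s\le t,\\ \Go(s-t,a)\,R_A(0,t)&\text{if }s>t,\end{cases}
\qquad
\T_a[A](t)=\int_0^\infty m(s)\,\S(G_A(s,t))\dd s .
\end{equation}
Taking $A=(U\nabla u)(\cdot,a)$, we define $G=G[u]$ and $\tau=\tau[u]$ by
\begin{equation}\label{deftau}
G(s,t,X(t,a))=G_A(s,t),\qquad \tau(t,X(t,a))=\T_a[A](t).
\end{equation}
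Lemma~\ref{particle} will show that the integral converges absolutely a.e.\ and that $\tau[u]\in L^2(Q_T)$. The restriction of $\tau[u]$ to $Q_t$ depends only on that of $u$.

Formula \eqref{deftau} is the method of characteristics for the equation on $G$. It solves that equation in the renormalized sense. More precisely, let $\Phi\in\mathcal C_c^1(\R^{d\times d})$ and $\varphi\in\mathcal C_c^\infty([0,\infty)\times[0,T)\times\R^d)$. Then
\begin{multline*}
\iiint\Big(\Phi(G)\,(\partial_t+\partial_s+u\cdot\nabla)\varphi+\Phi'(G):(G\nabla u)\,\varphi\Big)\\
+\iint\Phi(\Go)\,\varphi|_{t=0}+\iint\Phi(\delta)\,\varphi|_{s=0}=0 .
\end{multline*}
To see this, integrate the derivative of $\Phi(G)\varphi$ along the curves $t\mapsto(t+c,t,X(t,a))$, then integrate in $c$ and $a$.

\medskip\noindent{\bf Weak solutions --} Let $u_0\in H$, $f\in L^2(0,T;H^{-1})$ and $\sigma\in L^2(Q_T)$. We say that $u$ \emph{solves} $(\mathrm{NS}_\sigma)$ if $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is weakly continuous in $H$ and
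\[
\int_{Q_T}\big(-u\cdot\partial_t\phi+(\nu\nabla u+\sigma-u\otimes u):\nabla\phi\big)=\int_\Omega u_0\cdot\phi(0)+\int_0^T\langle f,\phi\rangle
\]
for all divergence-free $\phi\in\mathcal C_c^\infty([0,T)\times\Omega)$. The associated energy inequality is
\begin{equation}\tag{$\mathrm E_\sigma$}
\frac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\le\frac12\|u_0\|_2^2+\int_0^t\langle f,u\rangle-\int_{Q_t}\sigma:\nabla u\qquad(0\le t\le T).
\end{equation}
For given $\sigma$, the Leray--Hopf theorem provides a solution of $(\mathrm{NS}_\sigma)$ satisfying $(\mathrm E_\sigma)$ in any dimension \cite{Hopf,JLL}. When $d=2$, the solution is unique and $(\mathrm E_\sigma)$ is an equality.

\begin{definition}
A weak solution of \eqref{sys} on $[0,T]$ is a triple $(u,G[u],\tau[u])$ such that $u$ solves $(\mathrm{NS}_{\tau[u]})$. It is global if this holds for every $T$.
\end{definition}

\subsection{Statements of main results}

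\begin{theorem}[global existence]\label{th1}
Let $\Omega\subset\R^d$, $d\ge2$, be any bounded open set, and assume (A1)--(A3). For every $u_0\in H$ and $f\in L^2_{\rm loc}([0,\infty);H^{-1}(\Omega))$, system \eqref{sys} has a global weak solution. This solution satisfies $(\mathrm E_{\tau[u]})$ if $d=2$, or if $\S(G)/\log|G|\to0$ as $|G|\to\infty$.
\end{theorem}

\begin{theorem}[weak--strong uniqueness]\label{th2}
Assume in addition that $\Omega$ is Lipschitz and $\Go$ is bounded. Let $(\bar u,\bar G,\bar\tau)$ be a weak solution on $[0,T]$ such that, for some $p\in(d,\infty)$,
\[
\bar u\in L^2(0,T;W^{2,p}),\qquad\partial_t\bar u\in L^2(Q_T),\qquad\bar\tau\in L^2(0,T;W^{1,p}).
\]
Then every weak solution $u$ with the same data that satisfies $(\mathrm E_{\tau[u]})$ equals $\bar u$ on $[0,T]$. So does the solution constructed for Theorem~\ref{th1}, without any further condition on $\S$.
\end{theorem}

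The local solutions of \cite[Theorem 3.1]{C1} with time exponent $r\ge2$ have this regularity. Under (A2) and (A3), they therefore continue for all times as weak solutions.

For the third theorem, $A_p$ is the Stokes operator in the solenoidal subspace $H_p$ of $L^p$. The space of initial data is $D_p^r=(H_p,D(A_p))_{1-1/r,r}$, as in \cite{C1}. We also require:
\begin{itemize}
\item[(A4)] $m\in L^1(\R^+)$, $\S$ is bounded, and $|\S(G_1)-\S(G_2)|\le C|G_1-G_2|/|G_1|$ for all $G_1,G_2\in\SL_2$ with $|G_1-G_2|\le1$.
\end{itemize}
The hypotheses of \cite{C2} imply (A4). The planar PSM and Wagner laws satisfy it. For the latter, note that $|G|^2-2=(G_{11}-G_{22})^2+(G_{12}+G_{21})^2$ on $\SL_2$.

\begin{theorem}[global regularity in planar domains]\label{th3}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. Let $2<p<\infty$ and $2\le r<\infty$, and assume (A4). Let $u_0\in D_p^r$, $f\in L^r_{\rm loc}([0,\infty);L^p)$, and
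\[
\Go\in L^\infty(\R^+;W^{1,p}),\quad\partial_s\Go\in L^r(\R^+;L^p),\quad\det\Go=1,\quad\Go|_{s=0}=\delta .
\]
Then \eqref{sys} has exactly one global weak solution, and for every $T>0$
\[
\begin{array}{ll}
u\in L^r(0,T;W^{2,p}),&\partial_tu\in L^r(0,T;L^p),\\
\tau\in L^\infty(0,T;W^{1,p}),&\partial_t\tau\in L^r(0,T;L^p),\\
G\in L^\infty(\R^+\times(0,T);W^{1,p}),\quad&\partial_sG,\ \partial_tG\in L^\infty(\R^+;L^r(0,T;L^p)).
\end{array}
\]
\end{theorem}

This is the regularity class of \cite[Theorem 3.1]{C1}, now with an infinite lifespan.

\begin{remark}
Theorems~\ref{th1} and~\ref{th2} also hold, with the same proofs, for non-separable laws $\S(s,G)$ that are measurable in $s$ and satisfy the hypotheses uniformly in $s$. This allows a memory that depends on the strain invariants, a case raised in \cite[Section 8]{C1}.
\end{remark}

\section{Proof of global existence}\label{exist}

\subsection{Estimates for the stress along one trajectory}

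\begin{lemma}\label{rho}
\begin{itemize}
\item[(i)] $\rho(G_1G_2)\le\rho(G_1)+\rho(G_2)$.
\item[(ii)] If $E'=EA$ and $E(t_0)=\delta$, then $\rho(E(t))\le\int_{t_0}^t|A|$ for $t\ge t_0$.
\item[(iii)] For each $\Lambda\ge\sqrt d$ there is a constant $L_\Lambda$, nondecreasing in $\Lambda$, such that
\[
|\S(GE)-\S(G)|\le L_\Lambda\,\rho(E)\qquad\text{for all }G,E\in\SL_d\text{ with }|G|\le\Lambda .
\]
In particular, $|\S(E)|\le L\rho(E)$ with $L=L_{\sqrt d}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), expand $G_1G_2-\delta=(G_1-\delta)(G_2-\delta)+(G_1-\delta)+(G_2-\delta)$. For (ii), use $|E'|\le(1+|E-\delta|)|A|$.

For (iii), suppose first that $|E-\delta|\le1$. Then $|GE|\le2\Lambda$ and $|GE-G|\le\Lambda\rho(E)/\log2$, so the local Lipschitz property applies. If $|E-\delta|>1$, then $\rho(E)\ge\log2$ and $|GE|\le\Lambda e^{\rho(E)}$. The growth condition then gives
\[
|\S(GE)|+|\S(G)|\le2C(1+\log\Lambda)+C\rho(E)\le C_\Lambda\,\rho(E).\qedhere
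\]
\end{proof}

\begin{lemma}\label{particle}
Let $a$ be such that $M(a)<\infty$ and $\kappa(\cdot,a)\in L^2(0,T)$. Let $A,\tilde A\in L^1(0,T)$ be trace-free. Then, a.e.\ on $(0,T)$,
\begin{align}
|\T_a[A]|&\le L\big(\kappa(\cdot,a)+g*|A|\big),\label{growth}\\
|\T_a[\tilde A]-\T_a[A]|&\le K\;g*|\tilde A-A| .\label{lip}
\end{align}
The constant $K$ is a nondecreasing function of $M(a)$ and $\|A\|_{L^1(0,T)}$. It does not depend on $\tilde A$.
\end{lemma}

\begin{proof}
Fix $s$ and $t$, and let $t_0=(t-s)_+$. For any $\psi\ge0$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_0^\infty|m(s)|\int_{(t-s)_+}^t\psi(t')\dd t'\dd s=(g*\psi)(t).
\end{equation}
By Lemma~\ref{rho}(i) and (ii),
\begin{equation}\label{rhoG}
\rho(G_A(s,t))\le\mathbf 1_{s>t}\,\rho(\Go(s-t,a))+\int_{t_0}^t|A| .
\end{equation}
Together with $|\S|\le L\rho$, this proves \eqref{growth}.

For $t'\in[t_0,t]$, put
\[
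N(t')=R_A(t',t),\qquad E(t')=R_A(t_0,t)^{-1}\,R_{\tilde A}(t_0,t')\,N(t').
\]
Then $E(t_0)=\delta$ and $G_{\tilde A}(s,t)=G_A(s,t)E(t)$. Since $N'=-AN$, we have
\[
E'=E\,N^{-1}(\tilde A-A)N .
\]
The operator norms of $N$ and $N^{-1}$ are at most $e^{\|A\|_{L^1}}$. Lemma~\ref{rho}(ii) therefore yields
\[
\rho(E(t))\le e^{2\|A\|_{L^1}}\int_{t_0}^t|\tilde A-A| .
\]
Moreover, $|G_A(s,t)|\le\Lambda:=M(a)e^{\|A\|_{L^1}}$ for a.e.\ $s$. Lemma~\ref{rho}(iii) and \eqref{fub} now give \eqref{lip}, with $K=L_\Lambda e^{2\|A\|_{L^1}}$.
\end{proof}

For $\psi\ge0$, $k\ge1$ and $t\le T$, Jensen's inequality gives
\begin{equation}\label{jensen}
(g*\psi)^k\le\|g\|_{L^1(0,T)}^{k-1}\;g*\psi^k,\qquad
\int_0^t(g*\psi)^2\le\|g\|_{L^1(0,T)}\Big(g*\int_0^{\,\cdot}\psi^2\Big)(t).
\end{equation}
Because the flow preserves measure, \eqref{growth} and Minkowski's inequality imply
\[
\|\tau[u](t)\|_2\le L\big(\|\kappa(t)\|_2+(g*\|\nabla u\|_2)(t)\big).
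\]
Hence, with $C$ depending on $T$ but not on $u$,
\begin{equation}\label{tauL2}
\int_0^t\|\tau[u]\|_2^2\le C+C\Big(g*\int_0^{\,\cdot}\|\nabla u\|_2^2\Big)(t)\qquad(t\le T).
\end{equation}

\subsection{Approximate solutions}\label{approx}

Fix any $\tau^0\in L^2(\Omega)$. Define the delay operator $\theta_n$ by
\[
\theta_n\tau(t)=\tau^0\quad(t\le1/n),\qquad\theta_n\tau(t)=\tau(t-1/n)\quad(t>1/n).
\]
We construct $u_n$ solving $(\mathrm{NS}_{\sigma_n})$ and satisfying $(\mathrm E_{\sigma_n})$ for all $T$, where
\[
\tau_n=\tau[u_n],\qquad\sigma_n=\theta_n\tau_n .
\]
Suppose that $u_n$ is known on $[0,j/n]$. Then $\sigma_n$ is known, and square integrable, up to time $(j+1)/n$. We continue $u_n$ by a Leray--Hopf solution starting from $u_n(j/n)$. The weak formulations and the energy inequalities on consecutive intervals add up, which completes the induction.

Let $y_n(t)=\int_0^t\|\nabla u_n\|_2^2$. The energy inequality, Young's inequality and \eqref{tauL2} give
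\[
\|u_n(t)\|_2^2+\nu y_n(t)\le C+C(g*y_n)(t)\qquad(t\le T).
\]
By Lemma~\ref{gronwall}, $u_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and hence in $L^{2+4/d}(Q_T)$. By \eqref{tauL2}, $\tau_n$ and $\sigma_n$ are bounded in $L^2(Q_T)$. The equation then bounds $\partial_tu_n$ in $L^2(0,T;V_k')$, where $V_k$ is the closure of $\mathcal V$ in $H^k$ and $k>1+d/2$.

Fix an exponent
\[
1<q<1+2/d ,
\]
so that $q<2$. By the Aubin--Lions lemma and a diagonal extraction, we may assume that, for every $T$,
\begin{equation}\label{conv}
\begin{gathered}
u_n\to u\ \text{ in }L^2(Q_T),\qquad u_n\otimes u_n\to u\otimes u\ \text{ in }L^q(Q_T),\\
\nabla u_n\rightharpoonup\nabla u\ \text{ and }\ \sigma_n\rightharpoonup\sigma\ \text{ in }L^2(Q_T),\qquad u_n(t)\rightharpoonup u(t)\ \text{ in }H\text{ for all }t .
\end{gathered}
\end{equation}
The limit $u$ solves $(\mathrm{NS}_\sigma)$. What remains is to prove that $\sigma$ equals $\tau:=\tau[u]$.

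Fix $T$ and write $w_n=u_n-u$. Since $2/q>1$, a further subsequence satisfies
\begin{equation}\label{defects}
|\nabla w_n|^q\rightharpoonup\mu,\qquad|\tau_n-\tau|^q\rightharpoonup\chi\qquad\text{weakly in }L^{2/q}(Q_T).
\end{equation}
Thus the defects $\mu$ and $\chi$ are nonnegative functions, even if $|\nabla u_n|^2$ concentrates.

\subsection{Estimate for the defect of the velocity gradient}

\begin{proposition}\label{euler}
There is a constant $C=C(d,q,\nu)$ such that $\mu\le C\chi$ a.e.\ in $Q_T$.
\end{proposition}

\begin{proof}
In this proof all norms are taken over space and time, and $C$ depends only on $d$, $q$ and $\nu$. Let
\[
\Sigma_n=\sigma_n-\sigma-(u_n\otimes u_n-u\otimes u),\qquad\zeta_n^{jk}=\partial_jw_{n,k}-\partial_kw_{n,j}.
\]
Both sequences tend to zero weakly in $L^q(Q_T)$. Test the difference of the equations for $u_n$ and $u$ with the fields $(\partial_j\psi)e_k-(\partial_k\psi)e_j$, where $\psi\in\mathcal C_c^\infty(Q_T)$. This gives
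\[
(\partial_t-\nu\Delta)\zeta_n^{jk}=\sum_i\big(\partial_j\partial_i\Sigma_{n,ik}-\partial_k\partial_i\Sigma_{n,ij}\big)=:(P\Sigma_n)^{jk}\quad\text{in }\mathcal D'(Q_T).
\]
Let $\varphi\in\mathcal C_c^\infty(Q_T)$. By the Leibniz rule,
\[
(\partial_t-\nu\Delta)(\varphi\zeta_n)=P(\varphi\Sigma_n)+b_n^0+\sum_i\partial_ib_n^i\quad\text{in }\R^{1+d}.
\]
The $b_n^i$ are linear combinations of the entries of $\zeta_n$ and $\Sigma_n$, with derivatives of $\varphi$ as coefficients. They are supported in $\operatorname{supp}\varphi$ and tend to zero weakly in $L^q$.

Since $\varphi\zeta_n$ has compact support, it is the space-time convolution of the right-hand side with the heat kernel $\Gamma$. Convolution with $\partial_i\partial_j\Gamma$ is bounded on $L^q(\R^{1+d})$; see \cite[Chapter IV]{LSU}. The kernels $\Gamma$ and $\partial_i\Gamma$ are locally integrable, so convolution with them is compact on $L^q(\operatorname{supp}\varphi)$. Therefore
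\[
\|\varphi\zeta_n\|_{L^q}\le C\|\varphi\Sigma_n\|_{L^q}+o(1).
\]
Next, the Calder\'on--Zygmund inequality bounds $\nabla(\varphi w_n)$ in $L^q$ by the curl and the divergence of $\varphi w_n$. Since $\dv w_n=0$ and $w_n\to0$ in $L^q$, it follows from \eqref{conv} that
\[
\|\varphi\nabla w_n\|_{L^q}\le C\|\varphi\zeta_n\|_{L^q}+o(1)\le C\|\varphi(\sigma_n-\sigma)\|_{L^q}+o(1).
\]
By weak lower semicontinuity, $\|\varphi(\sigma-\tau)\|_{L^q}\le\liminf\|\varphi(\sigma_n-\tau)\|_{L^q}$. Hence
\[
\limsup\|\varphi(\sigma_n-\sigma)\|_{L^q}\le2\limsup\|\varphi(\sigma_n-\tau)\|_{L^q}.
\]
Finally, shift time by $1/n$. Since $\varphi$ is uniformly continuous and translations are continuous in $L^q$,
\[
\|\varphi(\sigma_n-\tau)\|_{L^q}=\|\varphi(\tau_n-\tau)\|_{L^q}+o(1).
\]
Combining these estimates, we obtain $\int|\varphi|^q\mu\le C\int|\varphi|^q\chi$ with $C$ independent of $\varphi$. The Lebesgue differentiation theorem concludes the proof.
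\end{proof}

\subsection{Estimate for the defect of the stress}

Let $X_n,U_n$ and $X,U$ be the flows and isometries attached to $u_n$ and $u$. We use the classical inequality
\begin{equation}\label{max}
|\psi(x)-\psi(y)|\le C|x-y|\big(\mathcal M|\nabla\psi|(x)+\mathcal M|\nabla\psi|(y)\big).
\end{equation}
It holds for $\psi\in W^{1,k}(\R^d)$ and $x,y$ outside a null set. Here $\mathcal M$ is the Hardy--Littlewood maximal operator, which is bounded on $L^k$ for $k>1$.

\begin{lemma}\label{transfer}
Let $1<k<\infty$. Then $U_n\psi\to U\psi$ in $L^k(Q_T)$ for every $\psi\in L^k(Q_T)$. Moreover, if $\psi_n\rightharpoonup\psi$ in $L^k(Q_T)$, then $U_n\psi_n\rightharpoonup U\psi$.
\end{lemma}

\begin{proof}
We first show that $X_n\to X$ in measure, by the argument of Crippa and De Lellis \cite{CDL}. Put $\varepsilon_n=\|w_n\|_{L^1(Q_T)}+1/n$, which tends to $0$. By \eqref{max}, for a.e.\ $(t,a)$,
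\[
\partial_t\log\Big(1+\frac{|X_n-X|}{\varepsilon_n}\Big)\le\frac{U_n|w_n|}{\varepsilon_n}+C\,(U_n+U)\mathcal M|\nabla u| .
\]
The integral of the right-hand side over $Q_T$ is bounded independently of $n$. So $\int_\Omega\log(1+|X_n-X|/\varepsilon_n)$ is bounded uniformly in $t$ and $n$, and $X_n\to X$ in measure.

The first assertion follows for $\psi\in\mathcal C_c(Q_T)$. It extends to all $\psi$ by density, since $U_n$ and $U$ are isometries.

For the second assertion, note that every element of $L^{k'}$ has the form $U\phi$. Using the first assertion in $L^{k'}$,
\[
\int U_n\psi_n\,U\phi=\int U_n\psi_n\,U_n\phi+o(1)=\int\psi_n\phi+o(1)\longrightarrow\int\psi\phi=\int U\psi\,U\phi .\qedhere
\]
\end{proof}

\begin{proposition}\label{lagr}
There is a measurable function $K:\Omega\to[0,\infty)$ such that
\[
(U\chi)(t,a)\le K(a)^q\,\|g\|_{L^1(0,T)}^{q-1}\;\big(g*(U\mu)(\cdot,a)\big)(t)\qquad\text{a.e.\ in }Q_T .
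\]
\end{proposition}

\begin{proof}
Let $A_n=U_n\nabla u_n$ and $A=U\nabla u$. Then
\[
A_n-A=U_n\nabla w_n+(U_n-U)\nabla u ,
\]
and the last term tends to zero in $L^2$ by Lemma~\ref{transfer}. The inequality $\big||x|^q-|y|^q\big|\le q|x-y|(|x|+|y|)^{q-1}$ and H\"older's inequality then show that
\[
|A_n-A|^q-U_n|\nabla w_n|^q\to0\quad\text{in }L^{2/q}.
\]
The same argument applies to the stresses. By \eqref{defects} and Lemma~\ref{transfer},
\begin{equation}\label{lagdef}
|A_n-A|^q\rightharpoonup U\mu,\qquad|U_n\tau_n-U\tau|^q\rightharpoonup U\chi\qquad\text{in }L^{2/q}(Q_T).
\end{equation}

By definition, $U_n\tau_n(\cdot,a)=\T_a[A_n(\cdot,a)]$ and $U\tau(\cdot,a)=\T_a[A(\cdot,a)]$. For a.e.\ $a$, both $M(a)$ and $\|A(\cdot,a)\|_{L^1(0,T)}$ are finite. Let $K(a)$ be the corresponding constant in \eqref{lip}. It is measurable in $a$ and \emph{does not depend on $n$}. From \eqref{lip} and \eqref{jensen},
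\[
|U_n\tau_n-U\tau|^q\le K(a)^q\,\|g\|_{L^1(0,T)}^{q-1}\;g*|A_n-A|^q .
\]
Restrict this inequality to $(0,T)\times\{K\le j\}$, with $j\in\mathbb N$. On this set, the right-hand side is a bounded linear operator on $L^{2/q}$ applied to $|A_n-A|^q$. We may therefore pass to the weak limit by \eqref{lagdef}. These sets exhaust $Q_T$ up to a null set.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Since $U$ preserves inequalities a.e., Propositions~\ref{euler} and~\ref{lagr} show that, for a.e.\ $a$,
\[
(U\mu)(\cdot,a)\le C(a)\;g*(U\mu)(\cdot,a),\qquad C(a)<\infty .
\]
For a.e.\ $a$, the primitive $y(t)=\int_0^t(U\mu)(t',a)\dd t'$ is bounded and satisfies $y\le C(a)\,g*y$. By Lemma~\ref{gronwall}, $y=0$. Hence $\mu=0$, and then $\chi=0$ by Proposition~\ref{lagr}.

It follows that $\tau_n\to\tau$ in $L^q(Q_T)$, and so $\sigma_n\to\tau$ in $L^q(Q_T)$. Thus $\sigma=\tau[u]$ on $Q_T$. As $T$ is arbitrary, $u$ is a global weak solution.

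It remains to prove the energy inequality. It is automatic when $d=2$. Suppose that $\S(G)/\log|G|\to0$, and let $0<\eta<\min(1,L)$, where we may assume $L>0$. Then $|\S|\le\eta\rho+C_\eta$. We use this bound for ages $s>\eta$, and the bound $|\S|\le L\rho$ for ages $s\le\eta$. With \eqref{fub} and \eqref{rhoG}, this gives
\[
|U_n\tau_n|\le L\kappa+C_\eta\,g(\eta)+(\eta g+Lg_\eta)*|A_n|,\qquad g_\eta(t)=\int_t^\infty\mathbf 1_{s\le\eta}|m(s)|\dd s .
\]
The first two terms form a function in $L^2(Q_T)$ that does not depend on $n$. The last term has norm at most $C\big(\eta+\int_0^\eta s|m(s)|\dd s\big)$ in $L^2(Q_T)$, which tends to $0$ with $\eta$.

Hence $|U_n\tau_n|^2$ is uniformly integrable. So is $|\tau_n|^2$, which has the same distribution. By Vitali's theorem, $\tau_n\to\tau$ in $L^2(Q_T)$, and therefore $\sigma_n\to\tau$ in $L^2(Q_T)$. We can now pass to the limit in $(\mathrm E_{\sigma_n})$, using \eqref{conv} and lower semicontinuity. \qed

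\section{Proof of weak--strong uniqueness}\label{unique}

We treat both assertions together. Let $u$ solve $(\mathrm{NS}_\sigma)$ and satisfy $(\mathrm E_\sigma)$, and let $\tau=\tau[u]$. We assume that either $\sigma=\tau$, or $\sigma=\theta_n\tau$ for some $n$. Put $e=0$ in the first case and $e=\|\theta_n\bar\tau-\bar\tau\|_{L^2(Q_T)}^2$ in the second. In both cases,
\begin{equation}\label{delay}
\int_0^t\|\sigma-\bar\tau\|_2^2\le2e+2\int_0^t\|\tau-\bar\tau\|_2^2 .
\end{equation}
Let $w=u-\bar u$ and
\[
y(t)=\sup_{t'\le t}\|w(t')\|_2^2+\int_0^t\|\nabla w\|_2^2 .
\]
The constants below depend on $\bar u$ and on the data, but not on $u$ or $n$. Since $p>d$, we have $\nabla\bar u\in L^2(0,T;L^\infty)$.

\medskip\noindent{\bf Velocity estimate --} By interpolation, $u\otimes u\in L^2(0,T;L^{d/(d-1)})$. On a Lipschitz domain, $\mathcal V$ is dense in the divergence-free fields of $W_0^{1,d}$; see \cite[Section III.4]{Galdi}. Hence $\bar u$ is an admissible test function in the equation for $u$. Conversely, $\partial_t\bar u$ and $\bar u\cdot\nabla\bar u$ lie in $L^2(Q_T)$, so the equation for $\bar u$ can be tested with $u$ and with $\bar u$. Combining these three identities with $(\mathrm E_\sigma)$ gives the usual relative energy inequality
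\[
\frac12\|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2\le-\int_{Q_t}(w\cdot\nabla\bar u)\cdot w-\int_{Q_t}(\sigma-\bar\tau):\nabla w .
\]
With \eqref{delay}, it yields
\begin{equation}\label{rel}
y(t)\le Ce+C\int_0^t\|\nabla\bar u\|_\infty\,y+C\int_0^t\|\tau-\bar\tau\|_2^2 .
\end{equation}

\noindent{\bf Flow estimate --} Let $X$ and $\bar X$ be the flows of $u$ and $\bar u$. The extension of $\bar u(t)$ by zero is Lipschitz, with constant at most $\|\nabla\bar u(t)\|_\infty$. So
\[
|X-\bar X|(t,a)\le C\int_0^t|w(t',X(t',a))|\dd t' .
\]
Define $p_*$ by $1/p+1/p_*=1/2$. Since $p>d$, we have $H_0^1\subset L^{p_*}$. Therefore $\|X(t)-\bar X(t)\|_{p_*}\le Cy(t)^{1/2}$.

Now let $\psi\in W^{1,p}(\Omega)$ and extend it to $\R^d$. Inequality \eqref{max} and H\"older's inequality give
\begin{equation}\label{comp}
\|\psi\circ X(t)-\psi\circ\bar X(t)\|_2\le C\|\psi\|_{W^{1,p}}\,y(t)^{1/2}.
\end{equation}

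\noindent{\bf Stress estimate --} Let $A=\nabla u\circ X$ and $\bar A=\nabla\bar u\circ\bar X$. By \eqref{comp},
\[
\|A-\bar A\|_2\le\|\nabla w\|_2+C\|\bar u\|_{W^{2,p}}\,y^{1/2}.
\]
We apply \eqref{lip} with $\bar A$ as the reference history. The constant $K$ is then bounded uniformly in $a$, because $\Go$ is bounded and $\nabla\bar u\in L^1(0,T;L^\infty)$. We decompose
\[
(\tau-\bar\tau)\circ X=\big(\T_a[A]-\T_a[\bar A]\big)+\big(\bar\tau\circ\bar X-\bar\tau\circ X\big).
\]
Using \eqref{comp} again and the monotonicity of $y$, we find
\[
\|\tau-\bar\tau\|_2\le C\,g*\|\nabla w\|_2+b\,y^{1/2},\qquad b=C\big(g*\|\bar u\|_{W^{2,p}}+\|\bar\tau\|_{W^{1,p}}\big)\in L^2(0,T).
\]

\noindent{\bf Conclusion --} Inserting this bound in \eqref{rel} and using \eqref{jensen}, we obtain
\[
y(t)\le Ce+C(g*y)(t)+C\int_0^t\big(\|\nabla\bar u\|_\infty+b^2\big)\,y .
\]
Lemma~\ref{gronwall} gives $y\le Ce$. In the first case, $e=0$ and $u=\bar u$. In the second case, $e\to0$ as $n\to\infty$. So the approximations $u_n$ of Section~\ref{approx} converge to $\bar u$ on $[0,T]$, and their limit equals $\bar u$ there. \qed

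\section{Proof of global regularity in planar domains}\label{plane}

We work under the hypotheses of Theorem~\ref{th3}. Note that $\Go$ is bounded, so (A3) holds.

We use the maximal regularity of the Stokes system \cite{GS}. For $1<\ell<\infty$, an initial value in $D_p^\ell$ and a force in $L^\ell(0,T;L^p)$ produce a solution in $L^\ell(0,T;W^{2,p})\cap W^{1,\ell}(0,T;L^p)$, with the corresponding estimate. This solution is continuous with values in $D_p^\ell$. Recall also that $D_p^r\subset D_p^2\subset V\cap W^{1,p}$.

\subsection{Estimates for the stationary Stokes problem}

For $\sigma\in L^2(\Omega)$, let $\W\sigma\in V$ be the solution of
\[
\nu\int_\Omega\nabla\W\sigma:\nabla\phi=-\int_\Omega\sigma:\nabla\phi\qquad\text{for all }\phi\in V .
\]
We need two published facts about smooth bounded domains.
\begin{itemize}
\item The stationary Stokes problem with a force in $L^k$, $1<k<\infty$, has a solution in $W^{2,k}$, with the corresponding estimate \cite[Theorem IV.6.1]{Galdi}.
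\item The operator $\sigma\mapsto\nabla\W\sigma$ is of weak type $(1,1)$ \cite{CD}.
\end{itemize}

\begin{lemma}\label{stokes}
For $\sigma\in W^{1,p}(\Omega)$,
\begin{gather}
\|\W\sigma\|_{W^{2,p}}\le C\|\sigma\|_{W^{1,p}},\qquad\|\nabla\W\sigma\|_k\le Ck\|\sigma\|_\infty\quad(4\le k<\infty),\label{W1}\\
\|\nabla\W\sigma\|_\infty\le C+C\|\sigma\|_\infty\log(e+\|\sigma\|_{W^{1,p}}).\label{W2}
\end{gather}
If moreover $k\in\{2,p\}$, $J\in L^p$ and $u\in V\cap W^{2,p}$, then
\begin{equation}\label{W3}
\|\W(J-u\cdot\nabla\sigma)\|_k\le C\big(\|J\|_k+\|u\|_k\|\sigma\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate in \eqref{W1} is the $W^{2,p}$ theory. The operator $\nabla\W$ is bounded and symmetric on $L^2$, and it is of weak type $(1,1)$. By the Marcinkiewicz theorem, its norm on $L^{k'}$ is at most $Ck$ for $k\ge4$. Duality gives the second estimate.

Let $\alpha=1-2/p$. Averaging over $\Omega\cap B(x,\varepsilon)$ and using Morrey's embedding, we get, for $0<\varepsilon\le1$,
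\[
\|\psi\|_\infty\le C\big(\varepsilon^{-2/k}\|\psi\|_k+\varepsilon^\alpha\|\psi\|_{W^{1,p}}\big),
\]
with $C$ independent of $k\ge4$. Take $\psi=\nabla\W\sigma$, $N=e+\|\sigma\|_{W^{1,p}}$, $\varepsilon=N^{-1/\alpha}$ and $k=4\log N$. Then $\varepsilon^{-2/k}=e^{1/(2\alpha)}$, and \eqref{W2} follows from \eqref{W1}.

For \eqref{W3}, let $\xi$ solve the stationary Stokes problem with a smooth force $\phi$, so that $\|\xi\|_{W^{2,k'}}\le C\|\phi\|_{k'}$. Since $u$ is divergence-free and vanishes on $\partial\Omega$,
\[
\int_\Omega\W(J-u\cdot\nabla\sigma)\cdot\phi=-\int_\Omega J:\nabla\xi-\int_\Omega\sigma:(u\cdot\nabla)\nabla\xi .
\]
The estimate follows by duality.
\end{proof}

\subsection{Estimates for the deformation gradient and the stress}

\begin{lemma}\label{stress}
Let $\ell\in\{2,r\}$ and $u\in L^\ell(0,T;V\cap W^{2,p})$. Let $G=G[u]$ and $\tau=\tau[u]$, and define $Z$ by
\[
Z'=3\|\nabla u\|_\infty Z+\|\nabla^2u\|_p,\qquad Z(0)=1 .
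\]
Then $\partial_t\tau+u\cdot\nabla\tau=J$, and for $k\in\{2,p\}$
\[
\|\tau(t)\|_\infty\le C,\qquad\|\tau(t)\|_{W^{1,p}}\le CZ(t),\qquad\|J\|_{L^\ell(0,T;L^k)}\le C\big(1+\|\nabla u\|_{L^\ell(0,T;L^k)}\big),
\]
with $C$ independent of $u$. Moreover, $G\in L^\infty(\R^+\times(0,T);W^{1,p})$ and $\partial_sG,\partial_tG\in L^\infty(\R^+;L^\ell(0,T;L^p))$.
\end{lemma}

\begin{proof}
The first bound follows at once from (A4).

The maps $X(t,\cdot)$ are uniformly bi-Lipschitz, so $A=U\nabla u$ belongs to $L^1(0,T;W^{1,p})$. Since $W^{1,p}$ is an algebra, $R_A$ solves its equation in $W^{1,p}$. Hence $G\in L^\infty(\R^+\times(0,T);W^{1,p})$, and $\nabla G$ is absolutely continuous along almost every characteristic. Writing $\mathcal D=\partial_s+\partial_t+u\cdot\nabla$, we have
\[
\mathcal DG=G\nabla u,\qquad\mathcal D\partial_iG=\partial_iG\,\nabla u+G\,\nabla\partial_iu-\partial_iu\cdot\nabla G .
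\]
Following \cite{C2}, we introduce $Y=|\nabla G|/|G|$. It satisfies
\[
\mathcal DY\le3|\nabla u|\,Y+|\nabla^2u| .
\]
It vanishes at $s=0$, and it is bounded in $L^p$ at $t=0$, uniformly in $s$. Integrating along characteristics gives $\|Y(s,t)\|_p\le CZ(t)$. By (A4), $|\nabla(\S(G))|\le CY$. This proves the second bound.

Now fix $s$. Because $\Go|_{s=0}=\delta$, the function $t\mapsto G_A(s,t)$ in \eqref{GA} is absolutely continuous, including across $t=s$. Its derivative is
\[
\partial_tG_A=G_AA(t)-\mathbf 1_{t>s}\,A(t-s)\,G_A-\mathbf 1_{t<s}\,\big(\partial_s\Go\,\Go^{-1}\big)(s-t,a)\,G_A .
\]
Since $\Go^{-1}$ is bounded, (A4) yields
\[
|\partial_t\S(G_A)|\le C\big(|A(t)|+\mathbf 1_{t>s}|A(t-s)|+\mathbf 1_{t<s}|\partial_s\Go(s-t,a)|\big).
\]
Take the norm in $L^\ell(0,T;L^k)$ and integrate against $|m(s)|\dd s$. This bounds $\partial_tU\tau=UJ$ as claimed.

The same formula shows that $(\partial_t+u\cdot\nabla)G\in L^\infty(\R^+;L^\ell(0,T;L^p))$. The terms $u\cdot\nabla G$ and $G\nabla u$ also lie in this space. So $\partial_tG$ and $\partial_sG$ do as well.
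\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

We use the approximations of Section~\ref{approx}, with
\[
\tau^0=\int_0^\infty m(s)\,\S(\Go(s,\cdot))\dd s\in W^{1,p}.
\]
Fix $T$. Constants may depend on $T$ and on the data, but not on $n$.

\medskip\noindent{\bf Regularity for fixed $n$ --} A planar Navier--Stokes solution with initial value in $D_p^2$ and force in $L^2(0,T;L^p)$ lies in $L^2(0,T;W^{2,p})\cap H^1(0,T;L^p)$. Indeed, the classical $H^1$ theory \cite{JLL} places it in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. The convective term is then in $L^2(0,T;L^p)$, and maximal regularity applies.

By Lemma~\ref{stress} and induction on the time steps, each $u_n$ has this regularity. Furthermore, $\tau_n(0)=\tau^0$, so $\sigma_n$ has no jump at $t=1/n$. Thus $\sigma_n\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^p)$.

\medskip\noindent{\bf Splitting of the velocity --} Write $u_n=z+v$ with $z=\W\sigma_n$. Then
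\begin{equation}\label{veq}
\partial_tv-\nu\Delta v+\nabla\tilde\pi=f-u_n\cdot\nabla u_n-\partial_tz,\qquad v(0)=u_0-\W\tau^0\in D_p^2 .
\end{equation}
By \eqref{W1}, $z$ is bounded in $L^\infty(0,T;W^{1,k})$ for each finite $k$.

The derivative $\partial_t\sigma_n$ vanishes for $t<1/n$. For $t>1/n$, it equals $J-u_n\cdot\nabla\tau_n$ evaluated at time $t-1/n$. By Lemma~\ref{stress}, \eqref{W3} and Poincar\'e's inequality,
\begin{equation}\label{dtz}
\|\partial_tz\|_{L^2(0,T;L^k)}\le C\big(1+\|\nabla u_n\|_{L^2(0,T;L^k)}\big),\qquad k\in\{2,p\}.
\end{equation}

\noindent{\bf Estimate for $v$ --} The energy bound of Section~\ref{approx} controls $u_n$ in $L^4(Q_T)$. Through \eqref{dtz}, it also controls $\partial_tz$ in $L^2(Q_T)$. We test \eqref{veq} with $A_2v$ and use
\[
\|u_n\cdot\nabla u_n\|_2^2\le\|u_n\|_4^2\,\|\nabla u_n\|_4^2\le C\|u_n\|_4^2\big(1+\|\nabla v\|_2\|v\|_{H^2}\big).
\]
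Young's inequality then gives, for some $c>0$,
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla v\|_2^2+c\|v\|_{H^2}^2\le C\big(\|f\|_2^2+\|\partial_tz\|_2^2+\|u_n\|_4^2+\|u_n\|_4^4\,\|\nabla v\|_2^2\big).
\]
So $v$ is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. Consequently, $u_n$ is bounded in $L^\infty(0,T;L^{2p})$ and $\nabla u_n$ is bounded in $L^2(0,T;L^{2p})$. By \eqref{dtz} with $k=p$, the right-hand side of \eqref{veq} is bounded in $L^2(0,T;L^p)$. Maximal regularity yields
\begin{equation}\label{vbound}
\|v\|_{L^2(0,T;W^{2,p})}+\|\partial_tv\|_{L^2(0,T;L^p)}\le C .
\end{equation}

\noindent{\bf Estimate for the stress gradient --} Let $Z$ be the function of Lemma~\ref{stress} for $u_n$. It is nondecreasing, so $\|\sigma_n(t)\|_{W^{1,p}}\le CZ(t)$. By \eqref{W1} and \eqref{W2},
\[
\|\nabla^2u_n\|_p\le C\big(\|v\|_{W^{2,p}}+Z\big),\qquad\|\nabla u_n\|_\infty\le C\big(\|v\|_{W^{2,p}}+\log(e+Z)\big).
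\]
The equation for $Z$ therefore implies
\[
\frac{\mathrm d}{\mathrm dt}\log(e+Z)\le C\big(\|v\|_{W^{2,p}}+\log(e+Z)\big).
\]
By \eqref{vbound} and Gronwall's inequality, $Z\le C$ on $[0,T]$. Together with \eqref{dtz} and \eqref{vbound}, this bounds $u_n$ in $L^2(0,T;W^{2,p})\cap H^1(0,T;L^p)$.

\medskip\noindent{\bf Conclusion --} The weak solution $u$ obtained as the limit of $u_n$ in Section~\ref{exist} inherits this regularity. By Lemma~\ref{stress}, $\tau[u]\in L^\infty(0,T;W^{1,p})$. Also $u\in\mathcal C([0,T];W^{1,p})$, so $u\cdot\nabla u\in L^\infty(0,T;L^p)$. Maximal regularity with exponent $r$ now gives the stated regularity of $u$. Lemma~\ref{stress} with $\ell=r$ gives that of $\tau$ and $G$.

Finally, every weak solution satisfies the energy equality when $d=2$. Uniqueness thus follows from Theorem~\ref{th2}. \qed

\section{Conclusion}\label{concl}

For the damped integral laws, the existence theory now parallels that of the Navier--Stokes equations. There are global weak solutions and weak--strong uniqueness in every dimension, and global regularity in planar domains. The following points are not settled here.
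\begin{itemize}
\item Strain measures of power growth are not covered. This excludes the Maxwell measures, and hence the Oldroyd-B model. Logarithmic growth is what gives both the $L^2$ bound \eqref{tauL2} and the inequality \eqref{lip}. We do not claim that it is necessary.
\item When $d\ge3$ and the growth of $\S$ is exactly logarithmic, we have not proved the energy inequality, because $|\tau_n|^2$ might concentrate.
\item We do not know whether Theorem~\ref{th3} holds with (A2) in place of the conditions on $\S$ in (A4).
\end{itemize}

\appendix
\section{A Gronwall lemma of Volterra type}

\begin{lemma}\label{gronwall}
Let $h,b\in L^1(0,T)$ and $y\in L^\infty(0,T)$ be nonnegative, and let $c_0\ge0$. Suppose that
\[
y(t)\le c_0+(h*y)(t)+\int_0^tb\,y\qquad\text{for a.e.\ }t\in(0,T).
\]
Then $y\le Cc_0$, where $C$ depends only on $h$, $b$ and $T$.
\end{lemma}

\begin{proof}
Choose $\lambda\ge0$ such that $\int_0^Th(t)e^{-\lambda t}\dd t\le1/4$, and put $W(t)=\exp\big(\lambda t+4\int_0^tb\big)$. Then $h*W\le W/4$ and $\int_0^tbW\le W(t)/4$. Hence $N=\esssup(y/W)$ satisfies $N\le c_0+N/2$. It follows that $y\le2c_0W(T)$.
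\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} M. Bul\'i\v cek, T. Los and J. M\'alek. On three-dimensional flows of viscoelastic fluids of Giesekus type. \emph{Nonlinearity} 38, 2025.

\bibitem{BLW} M. Bul\'i\v cek, T. Los and J. Wo\'znicki. On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type. arXiv:2604.27978.

\bibitem{CD} J. Choi and H. Dong. Gradient estimates for Stokes systems in domains. \emph{Dyn. Partial Differ. Equ.} 16, 2019. arXiv:1805.02506.

\bibitem{C1} L. Chupin. Existence results for integral viscoelastic fluids. arXiv:1111.5029 (numbering refers to the 2011 preprint). Published as: Existence results for the flow of viscoelastic fluids with an integral constitutive law, \emph{J. Math. Fluid Mech.} 15, 2013.

\bibitem{C2} L. Chupin. Global existence results for some viscoelastic models with an integral constitutive law. \emph{SIAM J. Math. Anal.} 46, 2014. arXiv:1311.7569.

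\bibitem{C3} L. Chupin. Mathematical existence results for the Doi--Edwards polymer model. \emph{Arch. Ration. Mech. Anal.} 223, 2017. arXiv:1501.03896.

\bibitem{CM} P. Constantin and N. Masmoudi. Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D. \emph{Comm. Math. Phys.} 278, 2008.

\bibitem{CDL} G. Crippa and C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616, 2008.

\bibitem{DGS} C. De Lellis, P. Gwiazda and A. \'Swierczewska-Gwiazda. Transport equation with integral terms. arXiv:1602.03193.

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98, 1989.

\bibitem{FD} G. Friesecke and G. Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. \emph{SIAM J. Math. Anal.} 28, 1997.

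\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.

\bibitem{GS} Y. Giga and H. Sohr. Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains. \emph{J. Funct. Anal.} 102, 1991.

\bibitem{Hoff} D. Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations} 120, 1995.

\bibitem{Hopf} E. Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. \emph{Math. Nachr.} 4, 1951.

\bibitem{Kim} J. U. Kim. Global smooth solutions of the equations of motion of a nonlinear fluid with fading memory. \emph{Arch. Rational Mech. Anal.} 79, 1982.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

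\bibitem{JLL} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{LM1} P.-L. Lions and N. Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. \emph{Chinese Ann. Math. Ser. B} 21, 2000.

\bibitem{LM2} P.-L. Lions and N. Masmoudi. Global existence of weak solutions to some micro-macro models. \emph{C. R. Math. Acad. Sci. Paris} 345, 2007.

\bibitem{M1} N. Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. \emph{J. Math. Pures Appl.} 96, 2011.

\bibitem{M2} N. Masmoudi. Global existence of weak solutions to the FENE dumbbell model of polymeric flows. \emph{Invent. Math.} 191, 2013.

\bibitem{Re} M. Renardy. Global existence of solutions for shear flow of certain viscoelastic fluids. \emph{J. Math. Fluid Mech.} 11, 2009.

\bibitem{RHN} M. Renardy, W. J. Hrusa and J. A. Nohel. \emph{Mathematical Problems in Viscoelasticity}. Longman, 1987.

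\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang. A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations. \emph{J. Math. Pures Appl.} 95, 2011.

\bibitem{ZO} V. G. Zvyagin and V. P. Orlov. Solvability of one non-Newtonian fluid dynamics model with memory. \emph{Nonlinear Anal.} 172, 2018.

\end{thebibliography}

\end{document}
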